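\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Circ}{\mathbb{S}^1}
\newcommand{\GM}{\mathbb{G}_{m,\mathbb{C}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title[Circle actions via integral closure]{Circle actions on normal real affine varieties\\ via integral closure}
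\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it 2020 Mathematics Subject Classification}: 14P05, 14L30, 13B22.\\
\mbox{\hspace{11pt}}{\it Key words}: circle actions, real varieties, segmental divisors, integral closure.}

\begin{abstract}
We give a short, self-contained proof of the Dubouloz--Liendo classification of normal real affine varieties with an effective circle action. It does not use the Altmann--Hausen theory of split torus actions. Both directions of the presentation follow from one lemma, which identifies a section algebra with an integral closure.
\end{abstract}

\maketitle

\section*{Introduction}

The description of normal graded rings by $\QQ$-divisors goes back to Dolgachev, Pinkham and Demazure, see \cite{Dem88,FZ03}. Altmann and Hausen \cite{AH06} extended it to split tori of any dimension: a normal affine variety with an effective action of such a torus is encoded by a polyhedral divisor on a quotient, which is built from the inverse limit of the GIT quotients of the action.

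Non-split tori were treated by Langlois \cite{La15} in complexity one. Dubouloz and Liendo \cite{DL22} then classified, in all dimensions, the actions of the circle
\[\Circ=\spec(\RR[x,y]/(x^2+y^2-1)).\]
Their proof rests on the two structure theorems and the functoriality theorem of Altmann and Hausen \cite[Theorems 3.1, 3.4 and 8.8]{AH06}, and on a description of the quotient as a blow-up \cite{Th96,Pe15}. Later generalizations have the same basis. Gillard \cite{Gi21,Gi22} combines the Altmann--Hausen theory with Galois descent, and Mart\'inez-N\'u\~nez \cite{MN25} adapts the arguments of \cite{AH06} to an arbitrary field before descending.

In this article we prove the classification of circle actions from textbook facts alone. Theorems~\ref{thm:main} and~\ref{thm:iso} are the two main results of Dubouloz and Liendo (Theorems 2.7 and 2.11 in the arXiv version of \cite{DL22}). In terms of $\QQ$-divisors they give the following statement, see Corollary~\ref{cor:DPD}.

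\begin{thm*}[Dubouloz--Liendo]
Up to equivariant isomorphism, a normal real affine variety $X$ with an effective $\Circ$-action can be recovered from:
\begin{enumerate}[(1)]
\item its real Altmann--Hausen quotient, which is a normal semiprojective complex variety $Y$ with a real structure $\tau$;
\item a big and semiample $\QQ$-Cartier divisor $D$ on $Y$ and a nonzero $\tau$-invariant rational function $h$ with $D+\tau^*D\leq\divi(h)$.
\end{enumerate}
\end{thm*}

The proof turns on Lemma~\ref{lem:key}, which says that the section algebra of a segmental divisor is the integral closure of a subalgebra generated by finitely many sections of two opposite weights. If the divisor is given, this yields normality, finite generation and effectivity at once. If the variety is given, its coordinate ring is visibly such an integral closure, and so it is a section algebra. The divisor is read off from two weight spaces, which gives its symmetry under $\tau$ as well as the isomorphism criterion. We need no semistable loci, no limit of GIT quotients, no toric embedding and no auxiliary variety over $X$.

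The ideas in the lemma have a history. Over a curve, the computation of such integral closures is due to Flenner and Zaidenberg \cite[3.9]{FZ03} and to Langlois \cite[Theorem 2.5]{La15}. In higher dimension, Ilten and Kastner \cite{IK13} obtain generators of section algebras by normalization, working within the theory of \cite{AH06}. One inclusion in our proof uses Demazure's valuations \cite[2.7]{Dem88}. The other is the valuative argument of Zariski's theory of complete modules \cite[Appendix 4]{ZS60}. The definitions, and the relation $h=s\bar s$ which encodes the real structure, come from \cite{DL22}. Our contribution is to deduce the whole classification from this lemma.

Section~\ref{sec:basic} collects the standard facts that we use, and Section~\ref{sec:main} contains the proofs. We make explicit two conventions which the statements of \cite{DL22} require: the blow-up defining the quotient is normalized, and the birational morphisms in the isomorphism criterion are proper. Section~\ref{sec:examples} illustrates the construction and shows that neither convention can be dropped.

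\section{Basic facts on circle actions and integral closure}\label{sec:basic}

Varieties are separated, geometrically integral and of finite type. By Galois descent \cite{BS64}, a quasi-projective real variety is the same as a quasi-projective complex variety with a \emph{real structure}, that is, an antiregular involution. One is normal if and only if the other is. A morphism is \emph{real} if it commutes with the real structures. We write $\bar g$ for the image of a rational function $g$ under the comorphism of the real structure.

\subsection{Circle actions as gradings}

The complexification of $\Circ$ is $\GM=\spec(\CC[t^{\pm1}])$, where $t=x+iy$, and its real structure $\rho$ is given by $\bar t=t^{-1}$. Let $X=(V,\sigma)$ be a real affine variety, with $V=\spec(A)$. An $\Circ$-action on $X$ is a $\GM$-action $\mu$ on $V$ such that $\sigma\circ\mu=\mu\circ(\rho\times\sigma)$. Now $\mu$ amounts to a grading $A=\bigoplus_{m\in\ZZ}A_m$, with $\mu^*a=a\otimes t^m$ for $a\in A_m$. The compatibility condition reads $\mu^*\bar a=\bar a\otimes t^{-m}$, that is,
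\begin{equation}\label{eq:conj}
\overline{A_m}=A_{-m}\quad\text{for all } m\in\ZZ.
\end{equation}
The action is effective if and only if its \emph{weights}, the integers $m$ with $A_m\neq0$, generate $\ZZ$. The \emph{algebraic quotient} is $\spec(A_0)$ with the induced real structure.

\begin{lem}\label{lem:graded}
Assume that $X$ is normal and that the action is effective, and put $K=\Frac(A_0)$.
\begin{enumerate}[(i)]
\item The algebra $A_0$ is normal and finitely generated, and each $A_m$ is a finite $A_0$-module.
\item There is $d>0$ such that $A_{\pm kd}=(A_{\pm d})^k$ for all $k\geq1$.
\item We have $A_1\neq0$. For every nonzero $s\in A_1$, the ring $A$ is a graded subring of the Laurent polynomial ring $K[s^{\pm1}]$, and $\Frac(A)=K(s)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix finitely many homogeneous generators of $A$. By Gordan's lemma, the monomials in them of weight zero, and those of nonnegative weight, form finitely generated monoids. So $A_0$ and $\bigoplus_{m\geq0}A_m$ are finitely generated algebras. The components of the latter are therefore finite $A_0$-modules, and one of its Veronese subalgebras is generated in degree one \cite[III, \S1, no.~3, Proposition 3]{Bou}. With \eqref{eq:conj} and the equality $A_0=A\cap K$, this gives (i) and (ii).

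The weights form a monoid which is stable under $m\mapsto-m$, hence a group, and this group is $\ZZ$ by effectivity. So $A_1\neq0$. For $a\in A_m$, the element $as^{-m}$ lies in $A_0$ if $m\leq0$, and equals $a\bar s^m/(s\bar s)^m\in K$ if $m>0$. The grading shows that $s$ is transcendental over $K$, and (iii) follows.
\end{proof}

\subsection{Valuation rings and blow-ups}

We use the following standard facts. All varieties in this subsection are complex.
\begin{enumerate}
\item[(F1)] The integral closure of a subring $B$ in a field $F$ is the intersection of the valuation rings of $F$ containing $B$ \cite[Corollary 5.22]{AM69}.
\item[(F2)] If $B$ is a finitely generated $\CC$-algebra and $F$ is finite over $\Frac(B)$, then this integral closure is a finitely generated $\CC$-algebra with fraction field $F$ \cite[I.3.9A]{Ha77}.
\item[(F3)] Let $Y$ be a variety which is proper over the spectrum of $R=\Gamma(Y,\OO_Y)$. Let $W\supseteq R$ be a valuation ring of an extension of $\CC(Y)$. Then $W\supseteq\OO_{Y,y}$ for some point $y\in Y$. This is the valuative criterion \cite[II.4.7]{Ha77} for $W\cap\CC(Y)$.
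\item[(F4)] Let $\spec(R)$ be a normal variety and $I\subseteq R$ a nonzero ideal. The normalization $Y'$ of the blow-up of $I$ is projective and birational over $\spec(R)$, so that $\Gamma(Y',\OO_{Y'})=R$, and $I\OO_{Y'}$ is invertible. Every birational morphism $Y\to\spec(R)$ with $Y$ normal and $I\OO_Y$ invertible factors through $Y'$ \cite[II.7.13--7.16]{Ha77}.
\item[(F5)] If a product $\mathcal I\mathcal J$ of coherent $\OO_Y$-submodules of $\CC(Y)$ is invertible, then so is each factor.
\end{enumerate}
To see (F5), note that the stalk of $\mathcal I\mathcal J$ at $y$ is generated by a single product $uv$ with $u\in\mathcal I_y$ and $v\in\mathcal J_y$, because $\OO_{Y,y}$ is local. Then $u'/u=u'v/uv\in\OO_{Y,y}$ for all $u'\in\mathcal I_y$, so $u$ generates $\mathcal I_y$.

\section{Presentation of a circle action by integral closure}\label{sec:main}

A complex variety $Y$ is \emph{semiprojective} if $\Gamma(Y,\OO_Y)$ is finitely generated and $Y$ is projective over its spectrum. For $X$ as in Lemma~\ref{lem:graded}, let $d$ be the least integer satisfying (ii) of that lemma, and consider the ideal
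\[I=A_d\cdot A_{-d}\subseteq A_0.\]
It is nonzero, and $\bar I=I$ by \eqref{eq:conj}. Hence the real structure of $\spec(A_0)$ lifts to the blow-up of $I$ and to its normalization.

\begin{defn}\label{def:AH}
The \emph{real AH-quotient} of $X$ is the normalized blow-up $Y(V)$ of $\spec(A_0)$ along $I$, with this lifted real structure.
\end{defn}

By (F4), the variety $Y(V)$ is normal and semiprojective, with ring of regular functions $A_0$.

\subsection{Segmental divisors and their section algebras}

Let $Y$ be a normal semiprojective complex variety, and put $R=\Gamma(Y,\OO_Y)$ and $K=\CC(Y)$. For a Weil $\QQ$-divisor $D$, we view $\OO_Y(D)$ as the sheaf of functions $g\in K$ with $\divi(g)+D\geq0$, and we write $\Gamma(Y,D)$ for its global sections. Thus $f\OO_Y(D)=\OO_Y(D-\divi(f))$ for $f\in K^*$. A $\QQ$-Cartier divisor $D$ is \emph{semiample} if some positive multiple is Cartier and base point free. It is \emph{big} if some positive multiple is linearly equivalent to an effective divisor with affine complement.

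\begin{defn}
A \emph{segmental divisor} on $Y$ is a formal sum $\DD=\sum_P[a_P,b_P]\otimes P$ over the prime divisors of $Y$, where $a_P\leq b_P$ are rational numbers, almost all zero. It is \emph{proper} if all its evaluations
\[\DD(m)=\sum_P\min(ma_P,mb_P)\,P,\qquad m\in\ZZ,\]
are big and semiample $\QQ$-Cartier divisors. Given a real structure $\tau$ on $Y$, a \emph{phs-pair} $(\DD,h)$ on $(Y,\tau)$ consists of a proper segmental divisor and a function $h=\bar h\in K^*$ such that
\[\tau^*\DD=\sum_P[-b_P,-a_P]\otimes P+\{1\}\otimes\divi(h).\]
\end{defn}

Put $D_\pm=\DD(\pm1)$, so that $\DD(\pm m)=mD_\pm$ for $m\geq0$. To give $\DD$ is to give two $\QQ$-divisors $D_\pm$ with $D_++D_-\leq0$. The last condition of the definition says that $\tau^*\DD(m)=\DD(-m)+m\divi(h)$ for all $m$. The cases $m=1$ and $m=-1$ are exchanged by $\tau^*$, so the condition is equivalent to
\begin{equation}\label{eq:phs}
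D_-=\tau^*D_+-\divi(h).
\end{equation}

\begin{lem}\label{lem:big}
If $D_+$ and $D_-$ are semiample, the following are equivalent:
\begin{enumerate}[(i)]
\item $\DD$ is proper;
\item $D_+$ is big;
\item the open set $Y_f=\{f\neq0\}$ is affine for some nonzero $f\in R$.
\end{enumerate}
They imply that $\Frac(R)=K$.
\end{lem}

\begin{proof}
Clearly (i) implies (ii). Assume (ii). For a suitable $n>0$ there are effective Cartier divisors $E_\pm=\divi(g_\pm)+nD_\pm$ with $Y\setminus E_+$ affine. Then $f=g_+g_-$ satisfies $\divi(f)\geq E_+$. So $f\in R$, and $Y_f$ is a principal open subset of $Y\setminus E_+$, which proves (iii).

Assume (iii). Each $\DD(m)$ is semiample, so a positive multiple of it is linearly equivalent to an effective Cartier divisor $E$, and hence to $E+\divi(f)$. The complement of the latter is the complement of an effective Cartier divisor in the affine variety $Y_f$, and is therefore affine. This proves (i). Finally, the coordinate ring of $Y_f$ is $R_f$, so $K=\Frac(R)$.
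\end{proof}

Let $s$ be an indeterminate of weight $1$. The \emph{section algebra} of $\DD$ is
\[A(Y,\DD)=\bigoplus_{m\in\ZZ}\Gamma(Y,\DD(m))\,s^m\subseteq K[s^{\pm1}].\]

\begin{lem}\label{lem:key}
Let $n>0$ be such that the divisors $nD_\pm$ are Cartier and the sheaves $\OO_Y(nD_\pm)$ are generated by finite sets $G_\pm\subset K^*$ of global sections. Then $A(Y,\DD)$ is the integral closure in $K(s)$ of
\[B=R[\,G_+s^n,\;G_-s^{-n}\,].\]
\end{lem}

\begin{proof}
For a prime divisor $P$ and $c\in\QQ$, let $v_{P,c}$ be the Gauss valuation of $K(s)$ given by
\[v_{P,c}\Big(\sum_m g_ms^m\Big)=\min_m\big(\ord_P(g_m)+mc\big).\]
By definition, $A(Y,\DD)$ is the set of elements of $K[s^{\pm1}]$ on which all $v_{P,a_P}$ and $v_{P,b_P}$ are nonnegative. It is thus a ring which is integrally closed in $K(s)$, and it contains $B$.

By (F1), it remains to show that every valuation ring $W\supseteq B$ of $K(s)$ contains $A(Y,\DD)$. By (F3), $W$ contains some local ring $\OO_{Y,y}$. Choose $u_\pm\in G_\pm$ generating $\OO_Y(nD_\pm)$ at $y$. For $m\geq0$ and $g\in\Gamma(Y,mD_\pm)$ we have $g^n/u_\pm^m\in\OO_{Y,y}$, so that
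\[(gs^{\pm m})^n=\frac{g^n}{u_\pm^m}\cdot(u_\pm s^{\pm n})^m\in W.\]
Since $W$ is integrally closed, it contains $gs^{\pm m}$.
\end{proof}

\subsection{Existence and uniqueness of real presentations}

\begin{thm}\label{thm:main}
Let $(\DD,h)$ be a phs-pair on a normal semiprojective real variety $Z=(Y,\tau)$. Let $V=\spec(A(Y,\DD))$, with the $\GM$-action $\mu$ given by the grading.
\begin{enumerate}[(1)]
\item The scheme $V$ is a normal complex affine variety, and it has a real structure $\sigma$ with $\sigma\circ\mu=\mu\circ(\rho\times\sigma)$.
\item The resulting normal real affine $\Circ$-variety $X(Z,(\DD,h))=(V,\sigma,\mu)$ has dimension $\dim Z+1$, and the action is effective. Its algebraic quotient is $\spec(\Gamma(Y,\OO_Y))$ with the real structure induced by $\tau$. There is a canonical proper birational real morphism from $Z$ to its real AH-quotient.
\item Every normal real affine variety with an effective $\Circ$-action arises in this way, up to equivariant isomorphism, from a phs-pair on its real AH-quotient.
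\end{enumerate}
\end{thm}

\begin{proof}
(1) As $D_\pm$ are semiample, we can choose $n$ and $G_\pm$ as in Lemma~\ref{lem:key}. The algebra $B$ is finitely generated, and its fraction field is $K(s^n)$ by Lemma~\ref{lem:big}. By Lemma~\ref{lem:key} and (F2), the algebra $A=A(Y,\DD)$ is normal and finitely generated, with fraction field $K(s)$. Extend the conjugation of $K$ to $K[s^{\pm1}]$ by
\[\bar s=h\,s^{-1}.\]
This is an involution because $\bar h=h$. It sends $gs^m$ to $\bar gh^ms^{-m}$, and
\[\divi(\bar gh^m)+\DD(-m)=\tau^*\big(\divi(g)+\DD(m)\big).\]
So it preserves $A$ and satisfies \eqref{eq:conj}. It defines the required real structure $\sigma$.

(2) Since $\Frac(A)=K(s)$, we have $\dim V=\dim Y+1$ and the weights generate $\ZZ$. The assertion on the algebraic quotient holds because $A_0=R$. Let $d$ and $I$ be as in Definition~\ref{def:AH}, and put $L_\pm=A_{\pm d}\,s^{\mp d}\subseteq K$. By the choice of $d$ we have $L_\pm^n=\Gamma(Y,ndD_\pm)$. Since $ndD_\pm$ is base point free, this gives $(L_\pm\OO_Y)^n=\OO_Y(ndD_\pm)$. By (F5), $L_\pm\OO_Y$ is the sheaf of a Cartier divisor, whose $n$-th multiple is $ndD_\pm$. Hence $dD_\pm$ is Cartier and
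\begin{equation}\label{eq:read}
\OO_Y(dD_\pm)=(A_{\pm d}\,s^{\mp d})\,\OO_Y.
\end{equation}
In particular $I\OO_Y=L_+L_-\OO_Y$ is invertible, and (F4) gives a morphism $\psi:Y\to Y(V)$ over $\spec(R)$. It is proper because $Y$ is proper over $\spec(R)$. It is birational and real because it induces the identity on $K$.

(3) Let $A$ now be the graded algebra of a given variety $X=(V,\sigma,\mu)$, and let $(Y,\tau)$ be its real AH-quotient. Thus $R=A_0$ and $K=\Frac(A_0)$. Using Lemma~\ref{lem:graded}, choose a nonzero $s\in A_1$ and put
\[h=s\bar s\in A_0,\qquad L_\pm=A_{\pm d}\,s^{\mp d}\subseteq K.\]
Since $L_+L_-\OO_Y=I\OO_Y$ is invertible, so are the sheaves $L_\pm\OO_Y$, by (F5). We can therefore take \eqref{eq:read} as the \emph{definition} of Cartier divisors $dD_\pm$, and these are base point free by construction. The inclusion $I\OO_Y\subseteq\OO_Y$ says that $D_++D_-\leq0$, so we obtain a segmental divisor $\DD$. It is proper by Lemma~\ref{lem:big}, because $Y_f=\spec(R_f)$ for any nonzero $f\in I$. By \eqref{eq:conj} we have $L_-=h^d\,\overline{L_+}$, which gives \eqref{eq:phs}. So $(\DD,h)$ is a phs-pair.

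Apply Lemma~\ref{lem:key} with $n=d$ and with finite sets $G_\pm$ of generators of the $R$-modules $L_\pm$. It shows that $A(Y,\DD)$ is the integral closure in $K(s)$ of
\[B=A_0[A_d,A_{-d}]=\bigoplus_{k\in\ZZ}A_{kd}.\]
The same is true of $A$. Indeed, $A$ is normal with fraction field $K(s)$, and the $d$-th power of each of its homogeneous elements lies in $B$. Hence $A=A(Y,\DD)$ as graded subrings of $K[s^{\pm1}]$. The two real structures coincide, since they agree on $K$ and both send $s$ to $hs^{-1}$.
\end{proof}

The pull-back $\psi^*\DD$ of a proper segmental divisor by a dominant morphism $\psi$ is defined by pulling back the $\QQ$-Cartier divisors $D_\pm$.

\begin{thm}\label{thm:iso}
For $i=1,2$, let $(\DD_i,h_i)$ be a phs-pair on a normal semiprojective real variety $Z_i=(Y_i,\tau_i)$. The varieties $X(Z_i,(\DD_i,h_i))$ are $\Circ$-equivariantly isomorphic if and only if there are a phs-pair $(\DD,h)$ on a normal semiprojective real variety $Z=(Y,\tau)$, proper birational real morphisms $\psi_i:Z_i\to Z$ and functions $f_i\in\CC(Y_i)^*$ such that
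\begin{equation}\label{eq:iso}
\psi_i^*\DD=\DD_i+\{1\}\otimes\divi(f_i)\qquad\text{and}\qquad\psi_i^*h=f_i\bar f_i\,h_i.
\end{equation}
\end{thm}

\begin{proof}
Write $s_i$ for the indeterminate of $A(Y_i,\DD_i)$. An equivariant isomorphism identifies the two section algebras with a single graded algebra with involution $A$, and both function fields $\CC(Y_i)$ with $K=\Frac(A_0)$. Let $Z$ be the real AH-quotient, let $\psi_i$ be the morphisms of Theorem~\ref{thm:main}(2), and let $(\DD,h)$ be the pair attached to a nonzero $s\in A_1$ in the proof of Theorem~\ref{thm:main}(3). Write $s=f_is_i$ with $f_i\in K^*$. Then $h=s\bar s=f_i\bar f_ih_i$. Formula \eqref{eq:read}, applied on $Y$ and on $Y_i$, gives
\[\OO_{Y_i}(\psi_i^*\DD(\pm d))=(A_{\pm d}\,s^{\mp d})\,\OO_{Y_i}=f_i^{\mp d}\,\OO_{Y_i}(\DD_i(\pm d)).\]
This proves \eqref{eq:iso}.

Conversely, assume \eqref{eq:iso}. A proper birational morphism to a normal variety is an isomorphism over the points of codimension one. So a $\QQ$-Cartier divisor on $Y$ is effective if and only if its pull-back to $Y_i$ is. For $g\in\CC(Y)^*$ we have
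\[\psi_i^*\big(\divi(g)+\DD(m)\big)=\divi(f_i^m\psi_i^*g)+\DD_i(m).\]
Hence $gs^m\mapsto(\psi_i^*g)(f_is_i)^m$ is a graded isomorphism from $A(Y,\DD)$ onto $A(Y_i,\DD_i)$. It commutes with conjugation, because $\psi_i$ is real and $f_is_i\cdot\overline{f_is_i}=\psi_i^*h$. Both varieties are thus equivariantly isomorphic to $X(Z,(\DD,h))$.
\end{proof}

\subsection{Reformulation by DPD pairs}

A \emph{real DPD pair} $(D,h)$ on a normal semiprojective real variety $Z=(Y,\tau)$ consists of a big and semiample $\QQ$-Cartier divisor $D$ and a function $h=\bar h\in\CC(Y)^*$ with $D+\tau^*D\leq\divi(h)$. By \eqref{eq:phs} and Lemma~\ref{lem:big}, the formulas
\[D_+=D,\qquad D_-=\tau^*D-\divi(h)\]
define a bijection between real DPD pairs and phs-pairs on $Z$. A pair is \emph{minimal} if $Z$ is the real AH-quotient of the variety it defines, that is, if the morphism of Theorem~\ref{thm:main}(2) is an isomorphism.

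\begin{cor}\label{cor:DPD}
Every normal real affine variety with an effective $\Circ$-action is defined by a minimal real DPD pair. Two minimal pairs $(D_i,h_i)$ on $Z_i=(Y_i,\tau_i)$ define equivariantly isomorphic varieties if and only if there are a real isomorphism $\psi:Z_1\to Z_2$ and a function $f\in\CC(Y_1)^*$ with
\[\psi^*D_2=D_1+\divi(f)\qquad\text{and}\qquad\psi^*h_2=f\bar f\,h_1.\]
\end{cor}

\begin{proof}
The first assertion is Theorem~\ref{thm:main}(3). If two minimal pairs define isomorphic varieties, then the morphisms $\psi_i$ in the first half of the proof of Theorem~\ref{thm:iso} are isomorphisms, and we take $\psi=\psi_2^{-1}\circ\psi_1$ and $f=f_1/\psi^*f_2$. Conversely, the two equalities and \eqref{eq:phs} give $\psi^*\DD_2=\DD_1+\{1\}\otimes\divi(f)$, so Theorem~\ref{thm:iso} applies with $Z=Z_2$.
\end{proof}

\section{Examples}\label{sec:examples}

Formula \eqref{eq:read} also computes presentations. We first use it to recover an example from \cite{DL22}, and then justify the two conventions mentioned in the introduction.

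\begin{example}[The Hopf fibration]
The real $3$-sphere corresponds to
\[A=\CC[u_1,u_2,\bar u_1,\bar u_2]/(u_1\bar u_1+u_2\bar u_2-1),\]
where $u_1$ and $u_2$ have weight $1$. Here $d=1$ and $1\in I$. So the real AH-quotient is the algebraic quotient, which is the sphere $x^2+y^2+z^2=1$ with $x+iy=2\bar u_1u_2$ and $z=u_1\bar u_1-u_2\bar u_2$. For $s=\sqrt2\,u_2$ we get $h=1-z$, and $A_1s^{-1}$ is generated by $1$ and $u_1/u_2=(x-iy)/(1-z)$. Hence $D$ is the polar divisor of this function, namely the line $\{x+iy=1-z=0\}$.
\end{example}

\begin{example}[The blow-up must be normalized]
Let $R=\CC[x,y_1,y_2,z_1,z_2]$, with all variables fixed by conjugation, and let $J=(x,\,y_1+iz_1^2,\,y_2+iz_2^2)$. Put $\bar s=s^{-1}$ and
\[A=R[Js,\bar Js^{-1}]=R[Js,s^{-1}]\cap R[\bar Js^{-1},s].\]
Both rings on the right are polynomial rings in six variables, so $A$ is normal. It defines an effective circle action with $d=1$ and $I=J\bar J$.

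The blow-up of $I$ is obtained by blowing up $J$ and then the ideal generated by $\bar J$. In the chart $y_k+iz_k^2=xu_k$ of the first blow-up, that ideal is $(x,z_1^2,z_2^2)$. One chart of the second blow-up, in which $x=vz_1^2$, is therefore
\[\spec\big(\CC[u_1,u_2,v,w,z_1,z_2]/(z_2^2-wz_1^2)\big).\]
It is singular in codimension one, so it is not normal.
\end{example}

\begin{example}[The morphisms must be proper]
The pair $(\DD,h)=(0,1)$ on a smooth real affine curve $C$ defines $C\times\Circ$. The inclusion $\mathbb{A}^1_\RR\setminus\{0\}\to\mathbb{A}^1_\RR$ is birational and pulls this pair back to $(0,1)$. The two corresponding surfaces are not equivariantly isomorphic, since their algebraic quotients are not isomorphic.
\end{example}

\begin{thebibliography}{Dem88}

\bibitem[AH06]{AH06} K. Altmann and J. Hausen, \emph{Polyhedral divisors and algebraic torus actions}, Math. Ann. \textbf{334} (2006), 557--607.

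\bibitem[AM69]{AM69} M. F. Atiyah and I. G. Macdonald, \emph{Introduction to commutative algebra}, Addison-Wesley, 1969.

\bibitem[BS64]{BS64} A. Borel and J.-P. Serre, \emph{Th\'eor\`emes de finitude en cohomologie galoisienne}, Comment. Math. Helv. \textbf{39} (1964), 111--164.

\bibitem[Bou]{Bou} N. Bourbaki, \emph{Commutative algebra, Chapters 1--7}, Springer, 1989.

\bibitem[Dem88]{Dem88} M. Demazure, \emph{Anneaux gradu\'es normaux}, Introduction \`a la th\'eorie des singularit\'es II, Travaux en Cours 37, Hermann, 1988, 35--68.

\bibitem[DL22]{DL22} A. Dubouloz and A. Liendo, \emph{Normal real affine varieties with circle actions}, Ann. Inst. Fourier \textbf{72} (2022), no.~5, 1831--1857. We refer to the version arXiv:1810.11712.

\bibitem[FZ03]{FZ03} H. Flenner and M. Zaidenberg, \emph{Normal affine surfaces with $\CC^*$-actions}, Osaka J. Math. \textbf{40} (2003), 981--1009.

\bibitem[Gi21]{Gi21} P.-A. Gillard, \emph{Real torus actions on real affine algebraic varieties}, arXiv:2105.09663.

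\bibitem[Gi22]{Gi22} P.-A. Gillard, \emph{Torus actions on affine varieties over characteristic zero fields}, arXiv:2208.01495.

\bibitem[Ha77]{Ha77} R. Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem[IK13]{IK13} N. O. Ilten and L. Kastner, \emph{Calculating generators of multigraded algebras}, J. Symbolic Comput. \textbf{51} (2013), 22--33; arXiv:1203.5382.

\bibitem[La15]{La15} K. Langlois, \emph{Polyhedral divisors and torus actions of complexity one over arbitrary fields}, J. Pure Appl. Algebra \textbf{219} (2015), 2015--2045; arXiv:1207.0208.

\bibitem[MN25]{MN25} G. Mart\'inez-N\'u\~nez, \emph{Polyhedral divisors and algebraic torus actions over arbitrary fields}, arXiv:2506.22734.

\bibitem[Pe15]{Pe15} C. Petitjean, \emph{Cyclic covers of affine $\mathbb{T}$-varieties}, J. Pure Appl. Algebra \textbf{219} (2015); arXiv:1403.2638.

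\bibitem[Th96]{Th96} M. Thaddeus, \emph{Geometric invariant theory and flips}, J. Amer. Math. Soc. \textbf{9} (1996), 691--723.

\bibitem[ZS60]{ZS60} O. Zariski and P. Samuel, \emph{Commutative algebra, Volume II}, Van Nostrand, 1960.

\end{thebibliography}

\end{document}
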